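\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\title{Constant-Degree Polynomials in Few Gaussians\\ Can Be Computationally Close to Gaussian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cov}{cov}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\rd}[1]{\lfloor #1 \rfloor_b}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tO}{\widetilde{O}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\begin{document}

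\maketitle

\begin{abstract}
A product of Gaussian matrices can be close in total variation distance to a single Gaussian matrix, but only if its factors contain at least as many entries as the product. We study whether a polynomial map of bounded degree can look Gaussian to \emph{efficient} tests while using far fewer Gaussians than it outputs. We show that it can. Under the sparse learning parity with noise assumption, for every $c$ there are maps $P:\R^n\to\R^{n^c}$ of constant degree whose output on a standard Gaussian input, read to $\sqrt n$ bits per coordinate, cannot be distinguished from a standard Gaussian vector with non-negligible advantage. This rests on an unconditional result: with a degree that does not depend on $K$, all joint moments of the $n^c$ outputs up to order $K$ can be made exactly Gaussian. We also show a converse. Every homogeneous map of bounded degree with $\omega(n)$ outputs, including every product of a bounded number of Gaussian matrices, is detected by a quadratic test, and so is every such map of degree at most three. If random noisy $4$-XOR is hard, this is best possible: degree four gives $n^{1.09}$ outputs with advantage $n^{-\Omega(1)}$.
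\end{abstract}

\section{Introduction}

Many random objects in algorithms and statistics are low-degree polynomials in independent Gaussians. A Gaussian sketch of a Gaussian design is one example. Wishart matrices, random low-rank tensors, and generative networks with polynomial activations are others. In each case it is useful to know when the object may be treated as an array of independent Gaussians.

Li and Woodruff~\cite{LW} studied this for a product of a constant number of Gaussian matrices with outer dimensions $p$ and $q$. They proved that the normalized product is close to Gaussian in total variation distance when the inner dimensions are much larger than $pq$. For $p=q$ they also showed that the Schatten $4$-norm detects the product below this threshold. Thus a square product needs about $m^{3/2}$ Gaussians to imitate $m$ of them, even against a very simple test. Efficient tests also reach the statistical threshold for Wishart matrices~\cite{BDER}, for many masked Wishart matrices~\cite{BBH}, and for Wishart tensors~\cite{DK}. Kunisky, Moore and Wein~\cite{KMW} proposed that Gaussian approximation may sometimes set in earlier for efficient tests than for arbitrary ones. De and Kunisky~\cite{DK} recently established such a gap for low-degree tests, after adding independent Gaussian noise to every entry of a Wishart tensor. In all of these Gaussian approximations, the model consumes at least as many Gaussians as it outputs.

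For total variation distance this is unavoidable, since the image of a polynomial map on $\R^n$ has dimension at most $n$. For efficient tests there is no such obstruction, which leads to our question:
\begin{center}
\emph{Can a polynomial map of constant degree turn $n$ independent Gaussians into $m\gg n$ numbers that no efficient test can tell from independent Gaussians?}
\end{center}

The closest earlier result is due to Chen, Li, Li and Meka~\cite{CLLM}, who used local pseudorandom generators to construct analogous generators from ReLU networks. For polynomial maps, the results we know of are algorithmic. Barak, Hopkins, Jain, Kothari and Sahai~\cite{BHJKS} broke natural families of quadratic generators over the integers. Chen, Li, Li and Zhang~\cite{CLLZ} learn several classes of smoothed polynomial transformations of a Gaussian from moments of order at most three.

Boolean generators of constant degree are well studied~\cite{MST,AIK}, but they do not answer the question. A polynomial of bounded degree cannot extract the sign of a Gaussian, so the magnitudes of the inputs leak into the output. Moreover, polynomially many samples reveal every moment of fixed order to any inverse polynomial accuracy. The leak must therefore be cancelled in the moments of \emph{every} fixed order $K$, using a degree that does not grow with $K$. There are about $m^K$ such moments, while a map of degree $D$ has only about $mn^D$ coefficients.

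\subsection{Our Results}

Let $H$ be a list of $M$ subsets of $[\ell]$ of size $k$, that is, a $k$-uniform hypergraph. For a vector $x$ and an edge $S$ write $x^S=\prod_{v\in S}x_v$. Let $s\in\{\pm1\}^\ell$ be uniform and let $\chi=(s^S)_{S\in H}$. The \emph{$\rho$-noisy parities} of $H$ are obtained from $\chi$ by independently keeping each entry with probability $\rho$ and replacing it with a uniform sign otherwise.

We use two forms of the sparse learning parity with noise assumption, also known as noisy $k$-XOR~\cite{Ale,AK,DIJL}. Tests are circuits of polynomial size. The \emph{advantage} of a test is the difference between its acceptance probabilities on two distributions, and \emph{negligible} means smaller than every inverse polynomial.

\begin{assumption}\label{as:A}
For every integer $C\geq1$ there are constants $k$ and $\rho>0$, and $k$-uniform hypergraphs $H_\ell$ with $\ell$ vertices and $\ell^C$ edges, such that every test has negligible advantage between the $\rho$-noisy parities of $H_\ell$ and uniform signs.
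\end{assumption}

\begin{assumption}\label{as:B}
There are constants $\rho,\delta>0$ for which the following holds. Let $H$ consist of $\lceil\ell^{1.9}\rceil$ independent uniform $4$-subsets of $[\ell]$. For large $\ell$, every test that is given $H$ has advantage at most $\ell^{-\delta}$ between the $\rho$-noisy parities of $H$ and uniform signs.
\end{assumption}

The known efficient attacks on random hypergraphs need about $\ell^{k/2}$ edges. Assumption~\ref{as:A} asks only that some hard hypergraphs exist, and does not ask that all expanders be hard (compare~\cite{BLRS}).

Below, $g\sim N(0,I_n)$, and $Z$ is a standard Gaussian vector in the output space. We write $\rd{y}$ for $y$ with each coordinate rounded down to a multiple of $2^{-b}$.

\begin{theorem}[Main theorem]\label{thm:main}
Let $c\geq2$ be an integer.
\begin{enumerate}[(a)]
\item Under Assumption~\ref{as:A}, there are a constant $D$ and polynomial maps $P_n:\R^n\to\R^{n^c}$ of degree at most $D$ such that, for $b=\lfloor\sqrt n\rfloor$, every test has negligible advantage between $\rd{P_n(g)}$ and $\rd{Z}$.
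\item Unconditionally, there is a constant $D=D(c)$ with the following property. For every $K$ and every $n\geq n_0(c,K)$, some polynomial map $P:\R^n\to\R^{n^c}$ of degree at most $D$ satisfies
\[
\E f(P(g))=\E f(Z)\qquad\text{for all polynomials $f$ of degree at most $K$.}
\]
\end{enumerate}
\end{theorem}

Since the advantage in (a) is negligible, it stays negligible for polynomially many independent samples. The test may also depend on $P_n$. Hence no efficient algorithm can decide whether samples in $\R^m$ are pure Gaussian noise or come from a known constant-degree model with only $m^{1/c}$ latent variables.

Our second result finds the smallest degree at which the advantage can tend to zero.

\begin{theorem}\label{thm:degree}
\begin{enumerate}[(a)]
\item Under Assumption~\ref{as:B}, there are efficiently samplable random polynomial maps $P_n:\R^n\to\R^{\lfloor n^{1.09}\rfloor}$ of degree four such that, for $b=\lceil\log^2n\rceil$, every test that is given $P_n$ has advantage $n^{-\Omega(1)}$ between $\rd{P_n(g)}$ and $\rd{Z}$.
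\item Let $P:\R^n\to\R^m$ have degree at most $D$, where $m\geq4n$. Suppose that $D\leq3$, or that every coordinate of $P$ is homogeneous of positive degree. Then there is an orthogonal projection $\Pi$ such that testing whether $|\Pi y|^2$ lies in an interval has advantage $1-O_D\big((n/m)^{1/(8D)}\big)$ between $P(g)$ and $Z$.
\end{enumerate}
\end{theorem}

Part (b) applies to every matrix product or tensor network with a bounded number of independent Gaussian factors.

The maps in Theorem~\ref{thm:main} are non-uniform: some of their coefficients come from a fixed point theorem, and we do not show how to compute them in polynomial time. We have not optimized $D$, and we do not know whether degree four suffices for negligible advantage.

\subsection{Our Techniques}

\subparagraph{Upper Bound.}
The signs of a Gaussian vector $x$ are independent of its magnitudes. So a sum of monomials $x^S$ is a weighted sum of parities of a hidden sign vector. In the presence of Gaussian noise, the hardness assumption lets us replace these parities with independent signs. A long sum of this kind, suitably normalized, is Gaussian up to an inverse polynomial error. The noise is then removed by adding independent copies at geometrically decreasing scales, as in Kane's generator for polynomial threshold functions~\cite{Kane}. Each copy is hidden by the smaller ones.

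The main difficulty is the inverse polynomial error, because making it smaller in this way raises the degree. We remove it in two steps. First, we multiply the output by a polynomially normalized Kronecker product of Gaussian matrices. This costs few inputs and makes the law exactly invariant under a product of orthogonal groups. The $m^K$ moment conditions then reduce to a number of conditions that does not depend on the dimension. These correspond to the tensor invariants used in~\cite{KMW} to analyze tests.

Second, for each condition we slightly shift and rescale the output along a random direction. The shift $A$ and the change of scale $B$ are quadratic forms in a few new Gaussians. They are chosen so that, as formal power series,
\[
\E\exp(Az+Bz^2)=(1-2\lambda z^r)^{-1/2}.
\]
This is possible for every even $r$ and both signs of $\lambda$, because a real polynomial of even degree factors into real quadratics. We can thus move a moment of any order in either direction without raising the degree. Brouwer's theorem lets us cancel all the errors simultaneously.

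For degree four and a random hypergraph, only the norms of the input blocks leak significantly, by changing the variance of all outputs together. We compensate by adding a product of two Gaussian matrices whose amplitude decreases when these norms increase. A noisy version of the theorem of Li and Woodruff shows that the added product is itself undetectable.

\subparagraph{Lower Bound.}
For a homogeneous map, the squared length of the output is positively correlated with $|g|^2$. Its relative fluctuation is then at least of order $n^{-1/2}$, whereas for a Gaussian vector it is of order $m^{-1/2}$. A cubic map can avoid this only through its constant and linear Hermite components, and a projection of corank at most $n+1$ removes both.

\section{Preliminaries}

\subparagraph{Notation.}
We write $|\cdot|$ for the Euclidean norm and $\norm{\cdot}$ for the operator norm. The letters $Z,Z'$ denote standard Gaussian arrays that are independent of everything else. In Section~\ref{sec:upper} the asymptotic parameter is $\ell$, all dimensions are polynomial in $\ell$, and $\tO$ hides powers of $\log\ell$.

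We write $X\approx_\varepsilon X'$ if every test has advantage at most $\varepsilon$ plus a negligible term. Tests read polynomially many bits of a real number. Our reductions store real constants and sample Gaussians to a sufficiently large polynomial number of bits. Their outputs always contain Gaussian noise of size at least $2^{-\mathrm{poly}(\ell)}$, so this causes only negligible errors, which we suppress.

For a random variable $X$ and a number $\tau>0$, we write $X\lesssim\tau$ if $(\E|X|^r)^{1/r}\leq C_r\tau$ for every $r\geq1$. The constants $C_r$ may depend on fixed parameters but not on $\ell$. By H\"older's inequality such bounds can be multiplied. By Markov's inequality, $X\lesssim\tau$ implies that $\Pr(|X|>\ell^{\gamma}\tau)$ is negligible for each fixed $\gamma>0$.

\subparagraph{Useful Facts.}
We use the bound $d_{TV}\leq\frac12\sqrt{d_{\chi^2}}$ between total variation distance and chi-squared divergence, and the following three lemmas.

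\begin{lemma}[\cite{Janson,CW}]\label{lem:poly}
Let $X$ be a nonzero polynomial of degree at most $D$ in independent standard Gaussians. Then $(\E|X|^r)^{1/r}\leq C_{D,r}\E|X|$ for all $r\geq1$. Moreover, $\Pr\big(|X|\leq u(\E X^2)^{1/2}\big)\leq CDu^{1/D}$ for all $u>0$.
\end{lemma}

\begin{lemma}[\cite{Ver}]\label{lem:sv}
Let $G$ be a $p\times q$ standard Gaussian matrix with $p\leq q$. With probability at least $1-2e^{-u^2/2}$, all its singular values are within $\sqrt p+u$ of $\sqrt q$.
\end{lemma}

For a bounded random vector $Y\in\R^m$ and $\xi\in\C^m$, define
\[
F_Y(\xi)=\E\exp\big(\ip{\xi}{Y}-\ip{\xi}{\xi}/2\big),
\]
where the inner product is extended bilinearly.

\begin{lemma}\label{lem:mehler}
Let $0<\theta<1$, and let $f_Y$ be the density of $\sqrt\theta\,Y+\sqrt{1-\theta}\,Z$ with respect to $N(0,I_m)$. For bounded $Y$ and $Y'$,
\[
\E f_Y(Z)f_{Y'}(Z)=\E_\xi F_Y(\sqrt\theta\,\xi)\,\overline{F_{Y'}(\sqrt\theta\,\xi)},
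\]
where $\xi$ has independent standard complex Gaussian entries, with $\E|\xi_i|^2=1$.
\end{lemma}
\begin{proof}
Let $h_\alpha=\E\mathrm{He}_\alpha(Y)$, where $\mathrm{He}_\alpha$ are the Hermite polynomials. Mehler's formula gives $f_Y=\sum_\alpha\theta^{|\alpha|/2}h_\alpha\mathrm{He}_\alpha/\alpha!$, while $F_Y(\xi)=\sum_\alpha h_\alpha\xi^\alpha/\alpha!$. Both $\{\mathrm{He}_\alpha(Z)\}$ and $\{\xi^\alpha\}$ are orthogonal systems with squared norms $\alpha!$.
\end{proof}

For complex $z$ we also use $|\cosh z|\leq e^{|z|^2/2}$, and $\log\cosh z=z^2/2+O(|z|^4)$ when $|z|\leq1$.

\section{Upper Bound}\label{sec:upper}

\subsection{Two Reductions}

Throughout, $\chi=(s^S)_{S\in H}$ is the vector of parities and $\tilde\chi$ is a vector of independent uniform signs of the same length. The first lemma replaces $\chi$ with $\tilde\chi$. Its conversion of bits to Gaussians is the standard one from~\cite{MW,BBHu}.

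\begin{lemma}\label{lem:signs}
Let $\rho>0$ be a constant, and suppose that $(H,\text{$\rho$-noisy parities of }H)\approx_\varepsilon(H,\tilde\chi)$. Let $R$ be a random matrix and $w$ a random vector, jointly samplable in polynomial size given $H$, and independent of $s$ and $\tilde\chi$. If $\sigma\geq1/2$ and $\norm R\leq\sigma/\log\ell$ except with negligible probability, then
\[
(H,\,R\chi+w+\sigma Z)\approx_\varepsilon(H,\,R\tilde\chi+w+\sigma Z).
\]
\end{lemma}
\begin{proof}
Put $\tau=1/\log\ell$. Let $\phi_\pm$ be the density of $N(\pm\tau,1)$ and let $\phi=(\phi_++\phi_-)/2$, so that $\phi_\pm(z)=\phi(z)(1\pm\tanh\tau z)$. Given a sign $\beta$, sample from the density proportional to
\[
\phi(z)\big(1+\beta\rho^{-1}\tanh\tau z\big),\qquad|z|\leq\rho/\tau.
\]
This function is nonnegative. Its integral is the same for both values of $\beta$ and is negligibly close to $1$. If $\beta$ has mean $\pm\rho$, the sample has density $\phi_\pm$ up to negligible error. If $\beta$ is uniform, it has density $\phi$ up to negligible error.

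Apply this to every entry of the input and divide by $\tau$. The resulting vector $v$ is close to $\chi+Z'/\tau$ for noisy parities, and to $\tilde\chi+Z'/\tau$ for uniform signs. Now output $Rv+w+(\sigma^2I-\tau^{-2}RR^T)^{1/2}Z$.
\end{proof}

The second lemma removes the noise. It combines the geometric weights of~\cite{Kane} with the rounding argument of~\cite{BPR}.

\begin{lemma}\label{lem:noise}
Let $Y$ be samplable in polynomial size, and suppose that $\sqrt\theta\,Y+\sqrt{1-\theta}\,Z\approx_\varepsilon Z$, where $0<\theta\leq1/2$. Let $L,b\leq\mathrm{poly}(\ell)$ be such that $2^b(1-\theta)^{L/2}$ is negligible. For independent copies $Y_j$ of $Y$, put
\[
X=\sum_{j=0}^{L-1}\sqrt\theta\,(1-\theta)^{j/2}\,Y_j.
\]
Then $\rd X\approx_{2L\varepsilon}\rd Z$. The same holds if each copy has its own independent random hypergraph, which is given to the test in both the hypothesis and the conclusion.
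\end{lemma}
\begin{proof}
Let $X_i=\sum_{j<i}\sqrt\theta(1-\theta)^{j/2}Y_j+(1-\theta)^{i/2}Z$. Then $X_{i+1}$ is obtained from $X_i$ by replacing $Z$ with $\sqrt\theta\,Y_i+\sqrt{1-\theta}\,Z$. A hybrid argument gives $X+\sigma Z\approx_{L\varepsilon}Z$, where $\sigma=(1-\theta)^{L/2}$.

Let $\kappa=(\sigma2^{-b})^{1/2}$, so that $\kappa2^b$ and $\sigma/\kappa$ are negligible. Consider the test that checks whether some coordinate is within $\kappa$ of a multiple of $2^{-b}$. It accepts $Z$ with negligible probability. Hence it accepts $X+\sigma Z$ with probability at most $L\varepsilon$ plus a negligible term. If it rejects $X+\sigma Z$ and $\max_i|\sigma Z_i|<\kappa$, then $\rd{X+\sigma Z}=\rd X$.
\end{proof}

\subsection{An Invariant, Nearly Gaussian Vector}\label{sec:base}

Fix integers $t,k\geq1$ and set
\[
m=\ell^t,\qquad N=m^2,\qquad J=m^{14},\qquad M=NJ=m^{16}.
\]
We identify $\R^m$ with $(\R^\ell)^{\otimes t}$. The group $O(\ell)^t$ acts on it by Kronecker products $O_1\otimes\cdots\otimes O_t$, and \emph{invariant} refers to this action.

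Let $H_\ell$ be any $k$-uniform hypergraph with $\ell$ vertices and $M/\ell$ edges. Let $H$ be the disjoint union of $\ell$ copies of $H_\ell$. Let $x\sim N(0,I_{\ell^2})$ be indexed by the vertices of $H$, and let $s$ be its vector of signs.

\begin{lemma}\label{lem:base}
There is a random $m\times M$ matrix $R_0$, independent of $s$, such that:
\begin{enumerate}[(i)]
\item $R_0\chi$ is a polynomial map of degree at most $24t(k+t)$ in $x$ and $t\ell^3$ further standard Gaussians;
\item $\norm{R_0R_0^T-I}\lesssim m^{-6}$, and each column of $R_0$ has norm $\lesssim m^{-7}$, uniformly over the columns;
\item $OR_0$ has the same law as $R_0$ for every $O\in O(\ell)^t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Partition the edges into groups $E_1,\dots,E_N$ of size $J$, and define
\[
V_i=\frac1J\sum_{S\in E_i}(x^S)^2,\qquad V=\frac1M\sum_{S\in H}(x^S)^2.
\]
For a uniformly random partition, the variance bound for sampling without replacement and $\E(x^S)^4=3^k$ give $\E\sum_i(V_i-V)^2\leq3^kN/J$. Fix a partition for which this holds with the expectation over $x$ alone. Lemma~\ref{lem:poly}, applied to $\sum_i(V_i-V)^2$, gives $\max_i|V_i-V|\lesssim m^{-6}$. Also, $V$ is an average of $\ell$ independent variables with mean $1$ and second moment at most $3^k$. Thus $V-1\lesssim\ell^{-1/2}$, again by Lemma~\ref{lem:poly}.

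Let $\psi$ be the Taylor polynomial of $u^{-1/2}$ at $u=1$ of degree $12t-1$. Then $u\psi(u)^2-1$ is divisible by $(u-1)^{12t}$, and so $V\psi(V)^2-1\lesssim\ell^{-6t}=m^{-6}$. Define the $N\times M$ matrix $\Omega$ by
\[
\Omega_{i,S}=J^{-1/2}\,\psi(V)\,|x^S|\quad\text{if }S\in E_i,
\]
and $\Omega_{i,S}=0$ otherwise. It depends only on the magnitudes of the entries of $x$, and
\[
(\Omega\chi)_i=J^{-1/2}\,\psi(V)\sum_{S\in E_i}x^S
\]
is a polynomial of degree at most $24tk$. The matrix $\Omega\Omega^T$ is diagonal with entries $\psi(V)^2V_i$. Hence $\norm{\Omega\Omega^T-I}\lesssim m^{-6}$. Each column of $\Omega$ has norm $\lesssim J^{-1/2}=m^{-7}$.

Next let $G_1,\dots,G_t$ be independent $\ell\times\ell^2$ standard Gaussian matrices, and define the $m\times N$ matrices
\[
W=\frac{G_1}{\ell}\otimes\cdots\otimes\frac{G_t}{\ell},\qquad U=\psi(WW^T)\,W.
\]
Lemma~\ref{lem:sv} gives $\norm{WW^T-I}\lesssim\ell^{-1/2}$, and therefore $\norm{UU^T-I}\lesssim m^{-6}$. The entries of $U$ have degree at most $24t^2$. Replacing each $G_i$ with $O_iG_i$ replaces $U$ with $(O_1\otimes\cdots\otimes O_t)U$. So $R_0=U\Omega$ has all three properties.
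\end{proof}

\subsection{Correction of the Moments}\label{sec:correct}

Fix $K\geq2$ and let $\ell\geq K$. Let $\cV_\ell$ be the space of invariant real polynomials on $\R^m$ of degree at most $K$ with zero constant term. We call the coordinate subspace $(\R^K)^{\otimes t}$ of $\R^m$ the \emph{corner}. For $T\in(\R^K)^{\otimes t}$, define the random vector
\[
u(T)=(\Gamma_1\otimes\cdots\otimes\Gamma_t)\,T\in\R^m,
\]
where the $\Gamma_i$ are independent $\ell\times K$ standard Gaussian matrices. Its law is invariant, and the law of its corner entries does not depend on $\ell$.

\begin{lemma}\label{lem:invariants}
An element of $\cV_\ell$ is determined by its restriction to the corner. Moreover, there are tensors $T_1,\dots,T_\nu$ and even integers $2\leq r_1,\dots,r_\nu\leq K$, depending only on $t$ and $K$, such that
\[
f_j(\zeta)=\E\ip{\zeta}{u(T_j)}^{r_j},\qquad j=1,\dots,\nu,
\]
is a basis of $\cV_\ell$ for every $\ell\geq K$.
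\end{lemma}
\begin{proof}
A monomial of degree at most $K$ uses at most $K$ indices in each of the $t$ modes. Permutation matrices move it into the corner, which proves the first claim.

The first fundamental theorem for the orthogonal group~\cite{Weyl} says that the $O(\ell)$-invariant $r$-linear forms on $\R^\ell$ are spanned by the products of inner products over perfect matchings of $[r]$. In particular there are none for odd $r$. Apply this in each mode. The degree-$r$ part of $\cV_\ell$ is then spanned by the complete contractions of $r$ copies of $\zeta$, where mode $i$ is contracted along a perfect matching $\pi_i$.

Number the pairs of $\pi_i$ from $1$ to $r/2$, and let $\pi_i(v)$ be the number of the pair containing $v\in[r]$. The contraction equals
\[
\E\prod_{v=1}^r\big\langle\zeta,\ (\Gamma_1\otimes\cdots\otimes\Gamma_t)(e_{\pi_1(v)}\otimes\cdots\otimes e_{\pi_t(v)})\big\rangle,
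\]
because every Gaussian column that occurs does so exactly twice. By polarization, a product of $r$ linear forms is a linear combination of $r$-th powers of their signed sums. So the polynomials $\E\ip{\zeta}{u(T)}^r$ span $\cV_\ell$. Their restrictions to the corner do not depend on $\ell$, so the same choice of a basis works for all $\ell\geq K$.
\end{proof}

In the rest of this subsection, exponentials are formal power series and expectations are taken coefficient by coefficient.

\begin{lemma}\label{lem:gadget}
Let $r$ be even and let $h_1,\dots,h_{r/2}$ be independent standard Gaussians. There are continuous real functions $\alpha_i(\lambda),\beta_i(\lambda)$ of $\lambda\in\R$ such that $A=\sum_i\alpha_ih_i^2$ and $B=\sum_i\beta_ih_i^2$ satisfy
\[
\E\exp(Az+Bz^2)=(1-2\lambda z^r)^{-1/2}.
\]
\end{lemma}
\begin{proof}
Factor each of $1-z^r$ and $1+z^r$ into $r/2$ real quadratics with constant term $1$. Use the first factorization for $\lambda\geq0$ and the second for $\lambda<0$, and substitute $|2\lambda|^{1/r}z$ for $z$. This gives
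\[
1-2\lambda z^r=\prod_{i=1}^{r/2}(1-2\alpha_iz-2\beta_iz^2)
\]
with coefficients that are continuous in $\lambda$ and vanish at $\lambda=0$. Now use $\E\exp(uh_i^2)=(1-2u)^{-1/2}$.
\end{proof}

Let $\lambda\in\R^\nu$ with $|\lambda|\leq1$. For each $j$, take $u_j$ distributed as $u(T_j)$, and take $(A_j,B_j)$ from Lemma~\ref{lem:gadget} with parameters $r_j$ and $\lambda_j$. Use new, independent Gaussians for each of these. Put $a=m^{-2}$ and
\[
w=\sum_{j=1}^\nu A_ju_j,\qquad\Theta=\sum_{j=1}^\nu B_ju_ju_j^T,\qquad R=(I+a^2\Theta)R_0.
\]
Our basic map and its idealized version are
\begin{equation}\label{eq:Y}
Y=R\chi+aw,\qquad\tilde Y=R\tilde\chi+aw.
\end{equation}
For large $\ell$, the vector $Y$ is a polynomial map in at most $\ell^4$ Gaussians. Its degree is at most
\begin{equation}\label{eq:D}
D=24t(k+t)+2t+2,
\end{equation}
which does not depend on $K$.

The variables $A_j$, $B_j$ and the entries of $u_j$ are all $\lesssim1$. Let $R_S$ denote the column of $R$ indexed by $S$, and let $\Delta=RR^T-(I+a^2\Theta)^2$. By Lemma~\ref{lem:base}, uniformly in $\lambda$ and $S$,
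\begin{equation}\label{eq:sizes}
|w|\lesssim\sqrt m,\qquad\norm\Theta\lesssim m,\qquad\norm\Delta\lesssim m^{-6},\qquad|R_S|\lesssim m^{-7}.
\end{equation}

\begin{proposition}\label{prop:moments}
For all $\ell\geq\ell_0(t,k,K)$, there is a $\lambda$ with $|\lambda|\leq1$ for which all moments of $\tilde Y$ of order at most $K$ equal those of $N(0,I_m)$.
\end{proposition}
\begin{proof}
Consider the formal power series
\[
\Psi(\zeta)=\E\exp\Big(\frac{\ip{\zeta}{\tilde Y}}{a}-\frac{\ip\zeta\zeta}{2a^2}\Big).
\]
It suffices to make its terms of degrees $1,\dots,K$ vanish. Replacing $R_0$ and all $u_j$ with $OR_0$ and $Ou_j$ preserves their joint law and replaces $\tilde Y$ with $O\tilde Y$. So these terms form an element of $\cV_\ell$. Let $\Phi_\ell(\lambda)\in\R^\nu$ be its coordinate vector in the basis $f_1,\dots,f_\nu$. The map $\Phi_\ell$ is continuous. By Lemma~\ref{lem:invariants}, the coordinates of an element of $\cV_\ell$ are obtained from its corner coefficients by a linear map that does not depend on $\ell$.

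Averaging over $\tilde\chi$ first gives $\Psi=\E\exp(Q+\cE)$, where
\begin{align*}
Q(\zeta)&=\sum_{j=1}^\nu\Big(A_j\ip{\zeta}{u_j}+B_j\ip{\zeta}{u_j}^2\Big),\\
\cE(\zeta)&=\frac{a^2}{2}\,\zeta^T\Theta^2\zeta+\frac{\zeta^T\Delta\zeta}{2a^2}+\sum_{S\in H}\Big(\log\cosh\frac{\ip{\zeta}{R_S}}{a}-\frac{\ip{\zeta}{R_S}^2}{2a^2}\Big).
\end{align*}
Every coefficient of $Q$ is $\lesssim1$. By~\eqref{eq:sizes}, the coefficients of the first two terms of $\cE$ are $\lesssim m^{-2}$. The last term contains only degrees $2j\geq4$, and its coefficients in degree $2j\leq K$ are $\lesssim M(m^{-7}/a)^{2j}\leq m^{-4}$.

Each coefficient of degree at most $K$ in $\exp(Q+\cE)-\exp(Q)$ is a linear combination of $O_K(1)$ products of coefficients of $Q$ and $\cE$. Each product has at least one factor from $\cE$. Let $\Phi(\lambda)$ be the coordinate vector of the terms of degrees $1,\dots,K$ of the invariant series $\E\exp(Q)$. H\"older's inequality now gives
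\begin{equation}\label{eq:limit}
\sup_{|\lambda|\leq1}|\Phi_\ell(\lambda)-\Phi(\lambda)|=O(m^{-2}).
\end{equation}

By independence and Lemma~\ref{lem:gadget},
\[
\E\exp(Q)=\prod_{j=1}^\nu\E\big(1-2\lambda_j\ip{\zeta}{u_j}^{r_j}\big)^{-1/2}
=1+\sum_{j=1}^\nu\lambda_jf_j(\zeta)+(\text{terms of degree at least $2$ in }\lambda).
\]
The restriction of this series to the corner does not depend on $\ell$. Hence $\Phi$ is a fixed polynomial map with $\Phi(\lambda)=\lambda+O(|\lambda|^2)$.

Choose a constant $0<\gamma\leq1$ such that $|\Phi(\lambda)-\lambda|\leq\gamma/2$ for $|\lambda|\leq\gamma$. By~\eqref{eq:limit}, for large $\ell$ the continuous map $\lambda\mapsto\lambda-\Phi_\ell(\lambda)$ sends the ball of radius $\gamma$ into itself. By Brouwer's theorem it has a fixed point, and there $\Phi_\ell(\lambda)=0$.
\end{proof}

From now on $\lambda$ is chosen as in Proposition~\ref{prop:moments}.

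\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
We may assume $K\geq2$. Take $\ell=\lfloor n^{1/12}\rfloor$, $t=13c$ and $k=32t$. Draw the $\ell^{16t-1}$ edges of $H_\ell$ independently and uniformly. The probability that $r$ given edges cover every vertex an even number of times is $O_{k,r}(\ell^{-kr/2})$, since such edges span at most $kr/2$ vertices. The expected number of such sets of size $1\leq r\leq K$ is therefore $O_{k,K}(1/\ell)$. Fix a hypergraph with none.

Then the entries of $\chi$ are $K$-wise independent uniform signs, and they are independent of $(R,w)$. By~\eqref{eq:Y}, the vectors $Y$ and $\tilde Y$ have the same moments up to order $K$. For large $n$ we have $\ell^4\leq n$ and $m\geq n^c$. Keeping the first $n^c$ coordinates of $Y$ proves the claim, with $D$ given by~\eqref{eq:D}.
\end{proof}

\subsection{From Moments to Total Variation Distance}

\begin{proposition}\label{prop:tv}
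Let $\theta=1/\ell$. For fixed $t,k,K$ and all large $\ell$, we have $\Pr(\norm R>2)\leq\ell^{-K}$ and
\[
d_{TV}\big(\sqrt\theta\,\tilde Y+\sqrt{1-\theta}\,Z,\ Z\big)\leq\ell^{-K/2}.
\]
\end{proposition}
\begin{proof}
By~\eqref{eq:sizes} and a union bound, the event
\[
\norm{RR^T-I}\leq m^{-2},\qquad a|w|\leq m^{-1},\qquad\max_S|R_S|\leq m^{-6}
\]
fails with negligible probability. This proves the first claim. Let $Y'$ be $\tilde Y$ conditioned on this event. It is bounded, and $F_{Y'}(\xi)$ is an average of the functions
\[
\exp\big(a\ip\xi w-\ip\xi\xi/2\big)\prod_{S\in H}\cosh\ip{\xi}{R_S}.
\]
For $|\xi|\leq m$, the logarithm of such a function is
\[
a\ip\xi w+\tfrac12\,\xi^T(RR^T-I)\xi+O(Mm^{-20})=O(1).
\]
For $|\xi|>m$, its modulus is at most $e^{2|\xi|^2}$. So, for a standard complex Gaussian $\xi$,
\[
\E|F_{Y'}(\xi/4)|^2\leq O(1)+\E e^{|\xi|^2/4}\mathbf 1_{\{|\xi|>4m\}}\leq O(1)+2^me^{-4m^2}=O(1).
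\]

Let $F_j$ be the homogeneous part of $F_{Y'}$ of degree $j$, and put $v_j=\E|F_j(\xi)|^2$. We have just shown that $\sum_j16^{-j}v_j=O(1)$. By the Cauchy--Schwarz inequality, the conditioning changes each moment of order at most $K$ by a negligible amount, uniformly over these moments. There are polynomially many of them, so Proposition~\ref{prop:moments} implies that $v_1,\dots,v_K$ are negligible. By Lemma~\ref{lem:mehler},
\[
d_{\chi^2}\big(\sqrt\theta\,Y'+\sqrt{1-\theta}\,Z\ \big\|\ Z\big)=\sum_{j\geq1}\theta^jv_j=O\big((16\theta)^{K+1}\big).
\]
Undoing the conditioning, the total variation distance is $O_K(\ell^{-(K+1)/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Take $\ell=\lfloor n^{1/12}\rfloor$, $t=13c$ and $\theta=1/\ell$. Take $k$, $\rho$ and $H_\ell$ from Assumption~\ref{as:A} with $C=16t-1$. By a hybrid argument, the noisy parities of the disjoint union $H$ are also indistinguishable from uniform signs.

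For each $K$ choose $\ell_K\geq K$ such that, for all $\ell\geq\ell_K$, Propositions~\ref{prop:moments} and~\ref{prop:tv} apply, $Y$ has at most $\ell^4$ inputs, and $\nu$ and all $|T_j|$ are at most $\ell$. Use the construction with the largest $K=K(\ell)$ for which $\ell_K\leq\ell$. Then $K(\ell)\to\infty$, the degree bound~\eqref{eq:D} is unchanged, and $(R,w)$ and $Y$ are samplable in polynomial size. Both bounds in Proposition~\ref{prop:tv} are now negligible.

Apply Lemma~\ref{lem:signs} to $\sqrt\theta R$ and $\sqrt\theta aw$ with $\sigma=\sqrt{1-\theta}$, and then apply Proposition~\ref{prop:tv}. This gives
\[
\sqrt\theta\,Y+\sqrt{1-\theta}\,Z\ \approx_0\ \sqrt\theta\,\tilde Y+\sqrt{1-\theta}\,Z\ \approx_0\ Z.
\]
Finally, apply Lemma~\ref{lem:noise} with $L=\ell^8$. This is allowed because $b=O(\ell^6)$ and $(1-\theta)^{L/2}\leq e^{-\ell^7/2}$. The resulting $X$ is a polynomial map of degree at most $D$ in at most $\ell^{12}\leq n$ Gaussians. Let $P_n$ consist of its first $n^c$ coordinates.
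\end{proof}

\subsection{Degree Four}\label{sec:four}

We now use new parameters. Let $\ell$ be the $20$th power of an integer, and set
\[
p=\ell^{0.55},\qquad m=p^2,\qquad d=\ell^{0.45},\qquad J=\ell^{0.7},\qquad\alpha=\ell^{-0.2},\qquad\sigma=\log^6\ell.
\]
Identify $\R^m$ with the $p\times p$ matrices. Let $x=(x^{(1)},\dots,x^{(4)})$ consist of four independent $N(0,I_\ell)$ blocks. Let $H$ consist of groups $E_1,\dots,E_m$ of $J$ edges each, where every edge independently picks one uniform coordinate from each block. Let $G_1$ and $G_2$ be independent standard Gaussian matrices of sizes $p\times d$ and $d\times p$. Define
\[
y_i=\frac1{\sqrt J}\sum_{S\in E_i}x^S,\qquad
\eta=\sum_{j=1}^4\Big(\frac{|x^{(j)}|^2}{\ell}-1\Big),\qquad
\mu=\alpha-\frac{\eta}{2\alpha},\qquad
Y=y+\mu\,\frac{G_1G_2}{\sqrt d}.
\]
Then $Y$ is a map of degree four in $6\ell$ Gaussians, with $\ell^{1.1}$ outputs. Let $\tilde y$ be obtained from $y$ by replacing each $x^S$ with $\tilde\chi_S|x^S|$, and let $V=\prod_{j=1}^4(|x^{(j)}|^2/\ell)$. The following two second moment estimates are proved in Appendix~\ref{sec:omitted}.

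\begin{lemma}\label{lem:sphere}
Condition on any values of the four norms $|x^{(j)}|$ with $0<V\leq2$. Then
\[
d_{TV}\big((H,\tilde y+\sigma Z),\ (H,\sqrt{V+\sigma^2}\,Z)\big)=\tO(\ell^{-0.05}).
\]
\end{lemma}

\begin{lemma}\label{lem:product}
If $|\beta|\leq2\alpha$, then $d_{TV}\big(Z+\beta G_1G_2/\sqrt d,\ \sqrt{1+\beta^2}\,Z\big)=O(\ell^{-0.05})$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:degree}(a)]
Apply Assumption~\ref{as:B} on $4\ell$ vertices, and keep the first $mJ=\ell^{1.8}$ edges that meet all four blocks. There are enough of them except with negligible probability. So the hypothesis of Lemma~\ref{lem:signs} holds for our $H$ with $\varepsilon=\ell^{-\delta}$.

Write $y=R\chi$, where $R_{i,S}=|x^S|/\sqrt J$ for $S\in E_i$ and all other entries vanish. The rows of $R$ are orthogonal. Except with negligible probability, all $|x_v|\leq\log\ell$, and then $\norm R\leq\log^4\ell$. Both $R$ and $\mu$ are independent of the signs of $x$. By Lemma~\ref{lem:signs}, we may replace $y$ with $\tilde y$ in $Y+\sigma Z$.

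Now condition on the four norms. Except with negligible probability, each $|x^{(j)}|^2/\ell$ is within $\ell^{-1/2}\log\ell$ of $1$. In that case $|\mu|\leq2\alpha$ and $V=1+\eta+\tO(1/\ell)$. The terms linear in $\eta$ cancel in
\[
V+\mu^2=V+\alpha^2-\eta+\frac{\eta^2}{4\alpha^2}=1+\alpha^2+\tO(\ell^{-0.6}).
\]
Apply Lemma~\ref{lem:sphere}, and then Lemma~\ref{lem:product} with $\beta=\mu/\sqrt{V+\sigma^2}$. Jointly with $H$, the vector $\tilde y+\sigma Z+\mu G_1G_2/\sqrt d$ is within $\tO(\ell^{-0.05})$ of $(V+\mu^2+\sigma^2)^{1/2}Z$ in total variation distance. Replacing $V+\mu^2$ with $1+\alpha^2$ costs a further $\tO(\sqrt m\,\ell^{-0.6})=\tO(\ell^{-0.05})$. Therefore
\[
(H,\,Y+\sigma Z)\approx_{\ell^{-\Omega(1)}}\big(H,\,\sqrt{1+\alpha^2+\sigma^2}\,Z\big).
\]

Apply Lemma~\ref{lem:noise} to $Y/\sqrt{1+\alpha^2}$, with $\theta=(1+\alpha^2)/(1+\alpha^2+\sigma^2)$ and $L=\lceil\log^{15}\ell\rceil$. Take the largest admissible $\ell$ with $6\ell L\leq n$. Then $2^b(1-\theta)^{L/2}$ is negligible, and $m\geq n^{1.09}$ for large $n$.
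\end{proof}

\section{Lower Bound}

We first find a projection whose squared length increases on average when the input is dilated.

\begin{lemma}\label{lem:dilate}
Under the hypotheses of Theorem~\ref{thm:degree}(b), there is an orthogonal projection $\Pi$ of rank $r\geq m-n-1$ such that $Q(g)=|\Pi P(g)|^2$ satisfies $\E\ip{g}{\nabla Q(g)}\geq2\E Q(g)$.
\end{lemma}
\begin{proof}
If the coordinates of $P$ are homogeneous of positive degree, take $\Pi=I$ and use Euler's identity.

If $D\leq3$, let $\Pi$ project onto the orthogonal complement of the vectors $\E P(g)$ and $\E g_iP(g)$ for $i\in[n]$. Every coordinate of $\Pi P$ then has a Hermite expansion $f=f_2+f_3$ with components of degrees two and three only. On the component of degree $j$, the operator $\ip{g}{\nabla}$ acts as multiplication by $j$ plus the Laplacian. The Laplacian of $f$ has degree at most one, so it is orthogonal to $f$. Hence
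\[
\E\ip{g}{\nabla(f^2)}=2\,(2\E f_2^2+3\E f_3^2)\geq4\E f^2.
\]
Summing over the coordinates proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}(b)]
Take $\Pi$ and $Q$ from Lemma~\ref{lem:dilate}, so that $r\geq m/2$. Gaussian integration by parts gives
\[
\cov(Q,|g|^2)=\E\ip{g}{\nabla Q}\geq2\E Q.
\]
Since $\Var(|g|^2)=2n$, it follows that $\Var(Q)\geq2(\E Q)^2/n$. Considering separately the cases $\E Q\geq r/2$ and $\E Q<r/2$, we obtain
\[
\E(Q-r)^2=\Var(Q)+(\E Q-r)^2\geq\frac{r^2}{4n}.
\]

Let $u=(r/n)^{1/4}$, and accept $y$ if $\big||\Pi y|^2-r\big|\leq u\sqrt r$. By Chebyshev's inequality, $Z$ is accepted with probability at least $1-2/u^2$. The polynomial $Q-r$ has degree at most $2D$. By Lemma~\ref{lem:poly}, $P(g)$ is accepted with probability at most
\[
O(D)\cdot\big(2u\sqrt{n/r}\big)^{1/(2D)}=O_D\big((n/m)^{1/(8D)}\big).\qedhere
\]
\end{proof}

\appendix
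\section{Omitted Calculations in Section~\ref{sec:four}}\label{sec:omitted}

\begin{proof}[Proof of Lemma~\ref{lem:sphere}]
Let $z^{(j)}=\sqrt\ell\,x^{(j)}/|x^{(j)}|$. These four vectors are independent and uniform on the sphere of radius $\sqrt\ell$. We condition on all their coordinates having magnitude at most $\log\ell$, which fails with negligible probability. After division by $\sqrt{V+\sigma^2}$, the $i$-th output is
\[
\sqrt{\vartheta/J}\sum_{S\in E_i}\tilde\chi_S|z^S|+\sqrt{1-\vartheta}\,Z_i,\qquad\text{where }\vartheta=\frac{V}{V+\sigma^2}\leq\frac{2}{\log^{12}\ell}.
\]
Let $f_{z,E}$ be its density with respect to $N(0,1)$, given $z$ and $E_i=E$. Given $z$, the pairs consisting of $E_i$ and the $i$-th output are independent and identically distributed. So, with $z'$ an independent copy of $z$, the divergence between the two joint laws satisfies
\begin{equation}\label{eq:second}
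1+d_{\chi^2}=\E_{z,z'}\Big(\E_{E,Z}f_{z,E}(Z)f_{z',E}(Z)\Big)^m.
\end{equation}

Put $v=J^{-1}\sum_{S\in E}(z^S)^2-1$, so that $|v|\leq\log^8\ell$. The function associated with $f_{z,E}$ in Lemma~\ref{lem:mehler} is
\[
e^{-\vartheta\xi^2/2}\prod_{S\in E}\cosh\big(\sqrt{\vartheta/J}\,z^S\xi\big)=1+\frac{\vartheta v}{2}\,\xi^2+F^*(\xi),
\]
where $F^*$ contains only terms of degree at least four. For $|\xi|\leq\log\ell$, the left-hand side is $\exp(\vartheta v\xi^2/2+\tO(1/J))$ and $|\vartheta v\xi^2|\leq1$. Thus $|F^*(\xi)|=\tO(v^2+1/J)$ in this range. For all $\xi$, the left-hand side has modulus at most $e^{|\xi|^2/4}$, so the range $|\xi|>\log\ell$ contributes negligibly to $\E_\xi|F^*|^2$. It follows that $\E_\xi|F^*|^2=\tO(v^4+J^{-2})$.

Over the choice of $E$, the variable $v$ is an average of $J$ independent centered terms of size $\tO(1)$. Define $v'$ in the same way from $z'$. Then
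\[
\E_Ev^4=\tO(J^{-2}),\qquad
\E_Evv'=\frac{\omega_1\omega_2\omega_3\omega_4-1}{J},\qquad\text{where }
\omega_j=\frac1\ell\sum_{i=1}^\ell\big(z_i^{(j)}\big)^2\big({z'_i}^{(j)}\big)^2.
\]
By Lemma~\ref{lem:mehler} and the orthogonality of monomials, the inner expectation in~\eqref{eq:second} equals $1+\frac12\vartheta^2\E_Evv'+\tO(J^{-2})$. It is also nonnegative. Since $0\leq\omega_j\leq\log^2\ell$, $m/J=\ell^{0.4}$ and $m/J^2=\ell^{-0.3}$, we get
\[
1+d_{\chi^2}\leq\E_{z,z'}\exp\Big(\ell^{0.4}\log^6\ell\,\sum_{j=1}^4|\omega_j-1|+\tO(\ell^{-0.3})\Big).
\]

Removing the conditioning on $z'$ costs a factor negligibly close to $1$. For fixed $z$, the $\omega_j$ are then independent with mean $1$. Each is a $(2\log^2\ell)$-Lipschitz function of a uniform unit vector in $\R^\ell$. By concentration on the sphere, $\omega_j-1$ is subgaussian with parameter $\tO(\ell^{-1/2})$. Hence $d_{\chi^2}=\tO(\ell^{-0.1})$.
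\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:product}]
Divide both matrices by $\sqrt{1+\beta^2}$. Given $G_1$, the $p$ columns of the first one are independent with law $N(0,I+\Delta)$, where
\[
\Delta=\tau\Big(\frac{G_1G_1^T}{d}-I\Big),\qquad\tau=\frac{\beta^2}{1+\beta^2}\leq4\ell^{-0.4}.
\]
Condition on $\norm{G_1}^2\leq9p$, which fails with negligible probability by Lemma~\ref{lem:sv}. Then $\norm\Delta\leq9\tau p/d=O(\ell^{-0.3})$. With $\Delta'$ an independent copy of $\Delta$, a Gaussian integral gives
\[
1+d_{\chi^2}=\E\det(I-\Delta\Delta')^{-p/2}\leq\E\exp\Big(\frac p2\tr(\Delta\Delta')+O(p^2\ell^{-1.2})\Big).
\]
Here $p^2\ell^{-1.2}=\ell^{-0.1}$. Fix $\Delta$ and remove the conditioning on $\Delta'$, at the cost of a factor negligibly close to $1$. For independent $g_1,\dots,g_d\sim N(0,I_p)$, we can then write
\[
\frac p2\tr(\Delta\Delta')=\frac{\tau p}{2d}\sum_{j=1}^d\big(g_j^T\Delta g_j-\tr\Delta\big).
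\]
This is a centered Gaussian quadratic form with $pd=\ell$ eigenvalues, each of size $O(\ell^{-0.6})$. The expectation of its exponential is at most $\exp(O(\ell\cdot\ell^{-1.2}))$. Hence $d_{\chi^2}=O(\ell^{-0.1})$.
\end{proof}

\end{document}
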